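\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Text}[Lemma]{}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\bKer{\mathbb K\mathrm{er}}
\newcommand\id{\mathrm{id}}

\title{A short proof of the snail lemma for internal groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mantovani, Metere and Vitale extended the exact sequences of Gabriel-Zisman and of Brown to groupoids in a pointed
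regular category with reflexive coequalizers. We give a short, self-contained proof of their result under the same
hypotheses. All four exactness statements are instances of one lemma on connected components, whose proof takes
two pullbacks.
\end{abstract}

\tableofcontents

\section{Introduction}

A pointed functor $F \colon \bA \to \bB$ between groupoids has a homotopy fiber, or strong h-kernel, $\bK(F).$
Gabriel and Zisman \cite{GZ} showed that $\pi_1$ and $\pi_0$ of these three groupoids fit in a six-term exact sequence,
and Brown \cite{RB} found a similar sequence for the strict kernel of a fibration. Mantovani, Metere and Vitale
\cite{MMV} proved that both sequences are exact for groupoids internal to a pointed regular category with reflexive
coequalizers, provided that $\bA, \bB$ and $\bK(F)$ are proper. They call the two results the snail lemma and the
snake lemma. Their proof of the snail lemma first shows that the sequence is a complex. It then obtains exactness in
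the first place from a pseudo-adjunction, and builds a separate system of diagrams for each of the other three places.

The purpose of this note is to replace these arguments by a single one. The six-term sequence is the image under
$\pi_0$ of a sequence of internal functors, in which each $\pi_1$ appears as a discrete groupoid. So it is enough to have
one criterion for $\pi_0$ to send two consecutive functors to an exact sequence. The criterion used here asks only
whether certain generalized objects are isomorphic. Kernels, quotients and regular epimorphisms are handled once, in
its proof, and each of its four applications is read off from the definition of $\bK(F).$ We need neither the
universal property of strong h-kernels, nor the 2-functoriality of $\pi_0$ and $\pi_1,$ nor an embedding theorem,
and the case of pointed sets is not assumed. The note is organized as follows. Section 2 recalls the definitions.
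Section 3 proves the criterion and the snail lemma \cite[Proposition 3.6]{MMV}. Section 4 deduces the snake lemma
\cite[Proposition 4.6]{MMV}.

The ingredients have been used before. Viewing a homotopy exact sequence as $\pi_0$ of a sequence of maps goes back
to Puppe \cite{Pu}, and the four verifications in Proposition \ref{PropSnail} are the classical ones for ordinary
groupoids. Lifting generalized elements along regular epimorphisms is a standard technique, see \cite{Ba, BB} for
regular categories. The closest relative of the criterion is \cite[Proposition 6.3]{MMV}, on the preservation of
exactness by $\pi_0.$ There it is a consequence of the snail lemma, whereas here a variant of it is proved first and
yields the whole sequence. For Kan fibrations of simplicial objects, long exact sequences with values in an exact
category, in sheaves, or in an exact completion are considered in \cite{VO}, \cite[Proposition 3.4]{He} and
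\cite[Section 5]{CC}. The last two point to a transfer of the classical proof, by tracking covers or by an embedding
theorem. To reach the snail lemma along that road one must also replace $F$ by a fibration and compare the quotients
formed in the larger category with those of the base. Other forms of the snail lemma concern commutative squares
\cite{EV, JV} and fractors \cite{JMMVFract}.

To ease comparison we keep the notation of \cite{MMV}, whose results are cited with the numbering of the first arXiv
version. In particular, $f \cdot g$ means $f$ followed by $g.$

\section{Preliminaries on regular categories and internal groupoids}

We fix, once and for all, a pointed regular category $\cA$ with reflexive coequalizers.

\begin{Text}\label{TextRegular}
Apart from the Yoneda lemma, we use only the following standard facts \cite{Ba, BB}. Regular epimorphisms in $\cA$ are
stable under pullback and composition; if $f \cdot g$ is a regular epimorphism, so is $g;$ and a monic regular
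epimorphism is an isomorphism. A composable pair $(f,g)$ is \emph{exact} if $f = \sigma \cdot k,$ with $k$ a kernel
of $g$ and $\sigma$ a regular epimorphism.
\end{Text}

\begin{Text}\label{TextStages}
Let $\bB$ be a groupoid in $\cA,$ with domain and codomain $d,c \colon B_1 \rightrightarrows B_0.$ For each object
$T$ of $\cA,$ the morphisms $T \to B_0$ and $T \to B_1$ are the objects and the arrows of an ordinary groupoid.
We call them the objects and the arrows of $\bB$ \emph{at stage} $T.$ We write $b * b'$ for the composite of
$b \colon x \to y$ and $b' \colon y \to z,$ and $x \cong y$ if there is an arrow $x \to y$ at the same stage.
The zero morphism $T \to B_0$ is an object $0.$ Its identity is the zero morphism $T \to B_1,$ which we denote by $1.$
A \emph{loop} is an arrow $0 \to 0.$ An internal functor $F$ acts at each stage by $Fx = x \cdot F_0$ and
$Fa = a \cdot F_1,$ so that $F0 = 0.$
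\end{Text}

\begin{Text}\label{TextPi}
The object $\pi_1(\bB)$ is the joint kernel of $d$ and $c.$ Thus morphisms $T \to \pi_1(\bB)$ are loops at stage $T,$
and $\pi_1(F)$ sends a loop $a$ to $Fa.$ The object $\pi_0(\bB)$ is defined by the coequalizer
$\eta_{\bB} \colon B_0 \to \pi_0(\bB)$ of $d$ and $c.$ For an object $x$ we put $[x] = x \cdot \eta_{\bB},$ so that
$$x \cong y \;\Longrightarrow\; [x] = [y], \qquad [0] = 0, \qquad [Fx] = [x] \cdot \pi_0(F).$$
\end{Text}

\begin{Definition}\label{DefProper}
(\cite[Definition 3.4]{MMV}.) Let $R[\eta_{\bB}]$ be the kernel pair of $\eta_{\bB}.$ One calls $\bB$ \emph{proper}
when $\langle d,c \rangle \colon B_1 \to R[\eta_{\bB}]$ is a regular epimorphism.
\end{Definition}

\begin{Text}\label{TextLift}
We shall change stage in two ways, each given by one pullback.
\begin{enumerate}
\item[(a)] Given $u \colon T \to \pi_0(\bB),$ there are a regular epimorphism $p \colon T' \to T$ and an object $x$
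at stage $T'$ with $[x] = p \cdot u.$ Indeed, pull back $\eta_{\bB}$ along $u.$
\item[(b)] If $\bB$ is proper and $x,y$ are objects at stage $T$ with $[x] = [y],$ there is a regular epimorphism
$q \colon T' \to T$ with $q \cdot x \cong q \cdot y.$ Indeed, pull back $\langle d,c \rangle$ along
$\langle x,y \rangle \colon T \to R[\eta_{\bB}].$
\end{enumerate}
\end{Text}

\begin{Text}\label{TextHKernel}
The \emph{strong h-kernel} of $F \colon \bA \to \bB$ is the groupoid $\bK(F)$ defined by finite limits as follows.
At each stage,
\begin{itemize}
\item an object is a pair $(x,b),$ with $x$ an object of $\bA$ and $b \colon 0 \to Fx$ an arrow of $\bB;$
\item an arrow $(x,b) \to (x',b')$ is an arrow $a \colon x \to x'$ of $\bA$ such that $b * Fa = b'.$
\end{itemize}
Arrows compose as in $\bA,$ the zero object is $(0,1),$ and the functor $K(F) \colon \bK(F) \to \bA$ forgets $b.$
This is the limit diagram of \cite[2.6]{MMV} read at a stage; there the equation $b * Fa = b'$ appears as the
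commutative square $b * Fa = 1 * b'.$
\end{Text}

\section{The snail lemma}

\begin{Text}\label{TextSequence}
For a functor $F \colon \bA \to \bB,$ let $\Delta \colon \pi_1(\bB) \to \bK(F)_0$ send a loop $b$ to $(0,b).$
The connecting morphism of \cite[3.1]{MMV} is $D = \Delta \cdot \eta_{\bK(F)},$ and the snail sequence is
\begin{equation}\label{EqSnail}
\pi_1(\bK(F)) \xrightarrow{\pi_1(K(F))} \pi_1(\bA) \xrightarrow{\pi_1(F)} \pi_1(\bB) \xrightarrow{\,D\,}
\pi_0(\bK(F)) \xrightarrow{\pi_0(K(F))} \pi_0(\bA) \xrightarrow{\pi_0(F)} \pi_0(\bB).
\end{equation}
Let $\Omega\bB$ be the discrete groupoid on $\pi_1(\bB).$ Its objects are the loops of $\bB,$ its zero object is
the loop $1,$ and two objects are isomorphic only when they are equal. Its morphisms $d, c$ and $\eta$ are identities,
so $\Omega\bB$ is proper and $\pi_0(\Omega\bB) = \pi_1(\bB).$ A functor with discrete domain is the same as a morphism
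between the objects of objects. Hence (\ref{EqSnail}) is the image under $\pi_0$ of a sequence of functors
\begin{equation}\label{EqFunctors}
\Omega\bK(F) \longrightarrow \Omega\bA \longrightarrow \Omega\bB \xrightarrow{\;\Delta\;} \bK(F)
\xrightarrow{K(F)} \bA \xrightarrow{\;F\;} \bB.
\end{equation}
\end{Text}

\begin{Lemma}\label{LemmaCriterion}
Let $H \colon \bU \to \bV$ and $G \colon \bV \to \bW$ be internal functors, with $\bW$ proper. Assume that, for every
object $y$ of $\bV$ at every stage,
\begin{equation}\label{EqCriterion}
Gy \cong 0 \quad\Longleftrightarrow\quad y \cong Hx \,\mbox{ for some object $x$ of $\bU$ at the same stage.}
\tag{$\star$}
\end{equation}
Then $\pi_0(\bU) \xrightarrow{\pi_0(H)} \pi_0(\bV) \xrightarrow{\pi_0(G)} \pi_0(\bW)$ is exact.
\end{Lemma}

\begin{proof}
By (\ref{EqCriterion}) we have $GHx \cong 0$ for every $x.$ For $x = \id_{U_0}$ this gives
$\eta_{\bU} \cdot \pi_0(H) \cdot \pi_0(G) = 0.$ Since $\eta_{\bU}$ is an epimorphism, we can write
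$\pi_0(H) = \sigma \cdot k,$ where $k \colon N \to \pi_0(\bV)$ is the kernel of $\pi_0(G).$

By \ref{TextLift}(a), there are a regular epimorphism $p \colon T \to N$ and an object $y$ of $\bV$ with
$[y] = p \cdot k.$ Then $[Gy] = p \cdot k \cdot \pi_0(G) = [0],$ so \ref{TextLift}(b) gives a regular epimorphism
$q \colon T' \to T$ with $G(q \cdot y) \cong 0.$ By (\ref{EqCriterion}), $q \cdot y \cong Hx$ for some $x$ at stage $T'.$
$$\xymatrix{T' \ar@{->>}[r]^{q} \ar[d]_{[x]} & T \ar@{->>}[r]^{p} & N \ar[d]^{k} \\
\pi_0(\bU) \ar[rru]^{\sigma} \ar[rr]_{\pi_0(H)} & & \pi_0(\bV)}$$
Now $[x] \cdot \sigma \cdot k = [Hx] = [q \cdot y] = q \cdot p \cdot k,$ and $k$ is a monomorphism. Hence
$[x] \cdot \sigma = q \cdot p$ is a regular epimorphism, and so is $\sigma.$
\end{proof}

\begin{Proposition}[Snail lemma]\label{PropSnail}
The sequence {\rm (\ref{EqSnail})} is exact for every internal functor $F \colon \bA \to \bB$ such that
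$\bA, \bB$ and $\bK(F)$ are proper.
\end{Proposition}

\begin{proof}
The four pairs of consecutive functors in (\ref{EqFunctors}) end in the proper groupoids $\Omega\bB,$ $\bK(F),$ $\bA$
and $\bB.$ By Lemma \ref{LemmaCriterion}, it suffices to check (\ref{EqCriterion}) for each pair.

\medskip

$\bullet$ At $\Omega\bA.$ A loop $a$ of $\bA$ satisfies $Fa = 1$ if and only if it is an arrow $(0,1) \to (0,1),$
that is, a loop of $\bK(F).$

\medskip

$\bullet$ At $\Omega\bB.$ An arrow $(0,1) \to (0,b)$ is a loop $a$ of $\bA$ with $Fa = b.$ So $\Delta b \cong (0,1)$
if and only if $b = Fa$ for some loop $a.$

\medskip

$\bullet$ At $\bK(F).$ Let $(x,b)$ be an object. Any arrow $a \colon x \to 0$ is an arrow
$(x,b) \to (0, b * Fa) = \Delta(b * Fa).$ Conversely, any arrow $(x,b) \to \Delta b'$ is an arrow $x \to 0.$

\medskip

$\bullet$ At $\bA.$ There is an arrow $0 \to Fx$ if and only if $x$ is the image of an object $(x,b)$ of $\bK(F).$
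\end{proof}

\begin{Text}\label{TextSharp}
Each of the three properness assumptions has been used once, and none of them can be dropped. To see this, let $\cA$
be the category of torsion-free abelian groups, where the regular epimorphisms are the surjections. A homomorphism
$\partial \colon S \to A_0$ defines a groupoid with arrows $(x,s) \colon x \to x + \partial s.$ Its $\pi_1$ is the kernel
of $\partial,$ its $\pi_0$ is $A_0/\partial S$ modulo torsion, and it is proper exactly when $A_0/\partial S$ is
torsion-free. A commutative square $(f_1,f_0)$ from $\partial$ to $\partial' \colon S' \to B_0$ defines a functor $F,$
and $\bK(F)$ is the groupoid of $\langle \partial, f_1 \rangle \colon S \to A_0 \times_{B_0} S'.$ In each row below
exactly one groupoid is not proper, and around the indicated term (\ref{EqSnail}) reads
$\bZ \xrightarrow{2} \bZ \to 0,$ which is not exact.
$$\renewcommand{\arraystretch}{1.5}
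\begin{array}{c|c|c|c|c}
\bA & \bB & (f_1,f_0) & \bK(F) & \mbox{not exact in} \\ \hline
\bZ \to 0 & \bZ \to 0 & (2,0) & \bZ \xrightarrow{2} \bZ & \pi_1(\bB) \\
\bZ \xrightarrow{2} \bZ & \bZ \to 0 & (\id,0) & \bZ \xrightarrow{\langle 2,\id \rangle} \bZ^2 & \pi_0(\bK(F)) \\
0 \to \bZ & \bZ \xrightarrow{2} \bZ & (0,\id) & 0 \to \bZ & \pi_0(\bA)
\end{array}$$
\end{Text}

\section{The snake lemma}

As in \cite{MMV}, the Brown sequence comes from comparing the kernel of a fibration with its strong h-kernel.
There the comparison rests on a result of \cite{JMMVFibr}; the part that is needed is proved directly below.

\begin{Definition}\label{DefFibration}
An internal functor $F \colon \bA \to \bB$ is a \emph{fibration} if
$\langle c, F_1 \rangle \colon A_1 \to A_0 \times_{F_0,c} B_1$ is a regular epimorphism.
\end{Definition}

\begin{Text}\label{TextKernel}
Let $K_F \colon \bKer(F) \to \bA$ be the levelwise kernel of $F.$ At each stage it consists of the objects $x$ with
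$Fx = 0$ and the arrows $a$ with $Fa = 1.$ The formulas $Jx = (x,1)$ and $Ja = a$ define a functor
$J \colon \bKer(F) \to \bK(F)$ with $J \cdot K(F) = K_F.$ By \ref{TextHKernel}, the arrows $Jx \to Jx'$ are exactly
the arrows $x \to x'$ of $\bKer(F).$ Taking $x = x' = 0$ at every stage, we see that $\pi_1(J)$ is an isomorphism.
\end{Text}

\begin{Proposition}[Snake lemma]\label{PropSnake}
Let $F \colon \bA \to \bB$ be a fibration such that $\bA, \bB$ and $\bK(F)$ are proper. Then $\pi_0(J)$ is an
isomorphism and, with $D' = D \cdot \pi_0(J)^{-1},$ the following sequence is exact:
$$\pi_1(\bKer(F)) \xrightarrow{\pi_1(K_F)} \pi_1(\bA) \xrightarrow{\pi_1(F)} \pi_1(\bB) \xrightarrow{\,D'\,}
\pi_0(\bKer(F)) \xrightarrow{\pi_0(K_F)} \pi_0(\bA) \xrightarrow{\pi_0(F)} \pi_0(\bB).$$
\end{Proposition}

\begin{proof}
By \ref{TextKernel} and Proposition \ref{PropSnail}, only the first assertion needs a proof.

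\medskip

$\bullet$ $\pi_0(J)$ is a regular epimorphism. Pull back $\langle c, F_1 \rangle$ along the inclusion
$\bK(F)_0 \to A_0 \times_{F_0,c} B_1.$ We get a regular epimorphism $p = (x,b) \colon T \to \bK(F)_0$ and an arrow
$a \colon x' \to x$ at stage $T$ with $Fa = b.$ Then $Fx' = 0,$ and $a$ is an arrow $Jx' \to (x,b).$ Hence
$[x'] \cdot \pi_0(J) = p \cdot \eta_{\bK(F)}$ is a regular epimorphism, and so is $\pi_0(J).$

\medskip

$\bullet$ $\pi_0(J)$ is a monomorphism. Let $u \cdot \pi_0(J) = u' \cdot \pi_0(J).$ Using \ref{TextLift}(a) twice, we find
a regular epimorphism $p$ and objects $x,x'$ of $\bKer(F)$ with $[x] = p \cdot u$ and $[x'] = p \cdot u'.$ Then
$[Jx] = [Jx'].$ Since $\bK(F)$ is proper, \ref{TextLift}(b) gives a regular epimorphism $q$ with
$J(q \cdot x) \cong J(q \cdot x').$ By \ref{TextKernel}, $q \cdot x \cong q \cdot x'$ in $\bKer(F).$ Therefore
$q \cdot p \cdot u = q \cdot p \cdot u',$ and $u = u'.$
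\end{proof}

\end{document}
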